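# Wick power series in an indefinite metric: exact criteria for convergence and for the spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov and Soloviev gave sufficient conditions for a Wick series with regular coefficients to converge on a Gelfand–Shilov space and to satisfy a generalized spectral condition. We give necessary and sufficient conditions for both properties, for arbitrary coefficients and an arbitrary tempered Hilbert majorant. If the majorant is doubling in the infrared, convergence alone implies a spectral condition for the exact cone, with no conic neighbourhoods. For general majorants we show by an example that a convergent Wick series can violate the generalized spectral condition.

## 1. Known results and what is new

Let $\phi$ be a free field with an indefinite metric, and let $\varphi=\sum_k d_k:\!\phi^k\!:$. Smirnov and Soloviev [1, Theorem 10], building on [2] and on Soloviev's carrier cones [9], proved the following. Assume that on compact subcones the Hilbert majorant satisfies
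$$|\mathbf w_{\rm maj}(z,z')|\le C\big(1+w_{IR}(|z|+|z'|)+w_{UV}(|y|+|y'|)\big),\tag{1.1}$$
where $w_{IR}\ge0$ increases and $w_{UV}\ge 0$ decreases. Assume that
$$d_k\ge0,\quad d_0=1,\quad (k!\,d_k^2)^{1/k}\to0,\quad d_kd_l\le CM^{k+l}d_{k+l}.\tag{1.2}$$
Let $S_a^b$ be a nonquasianalytic space whose Fourier image is a Gelfand–Shilov–Gurevich space. Suppose that $\log a$ grows at most exponentially, and that for all $L,\epsilon>0$
$$\sum_k L^kk!\,d_{2k}w_{IR}(r)^k\le Ca(\epsilon r),\qquad \inf_{t>0}e^{st}\sum_kL^kk!\,d_{2k}w_{UV}(t)^k\le Cb(\epsilon s).\tag{1.3}$$
Then the series converges on $S_a^b$, and the vectors $\varphi(x_1)\cdots\varphi(x_n)\Psi_0$ are carried in momentum space by the spectral cone.

Smirnov [4, Theorem 7] strengthened "carrier cone" to "strong carrier cone", for the Wightman functions on the classical Gelfand–Shilov spaces. The growth restriction on $a$ is called inessential in [1] and is omitted in the summary [3]. These are the strongest general results I know. All give sufficient conditions only, and all assume regular coefficients.

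The new results are as follows.

1. Theorem 1 gives necessary and sufficient conditions for convergence, for the generalized spectral condition, and for an exact-cone spectral condition. Nothing is assumed about the coefficients, and (1.1) is not assumed.
2. Theorem 2 shows that convergence alone implies the exact-cone condition when the majorant is doubling.
3. Theorem 3 shows that in general convergence does not imply the generalized spectral condition.
4. Corollary 4 recovers [1, Theorem 10] with weaker hypotheses and a stronger conclusion.

As in [1–3], a series is always considered together with its subordinate series. The converse implications use this convention.

## 2. Setting and statements

### The free field

Space-time is $\mathbb R^\nu$, $\nu\ge2$. Norms are Euclidean, $z=x+iy$, and $z\cdot\zeta=\sum z_j\zeta_j$. Put
$$\tau=(1,0,\dots,0),\qquad V=\{y:y^0\ge|\mathbf y|\},\qquad \mathcal T=\mathbb R^\nu+i\operatorname{int}V.$$
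We write $K^*$ for the dual cone of $K$, $e_z(\zeta)=e^{iz\cdot\zeta}$, and $\hat f(p)=\int f(x)e^{ip\cdot x}dx$. Our momenta have the opposite sign to those of [1].

The framework is that of [1,2]. The one-particle Hilbert space $\mathfrak h$ has a self-adjoint involution $J$, and $\mathcal H$ is its symmetric Fock space. The vector $\xi(f)=\phi(f)\Psi_0$ equals $u(\hat f)$, where $u\ne0$ is an $\mathfrak h$-valued tempered distribution supported in $V$. The Laplace transform $\xi(z)=u(e_z)$ is holomorphic in $\mathcal T$, and
$$\|\xi(z)\|\le C(1+|z|)^N\big(1+(y^0-|\mathbf y|)^{-N}\big).\tag{2.1}$$
The two-point function and its majorant are
$$\mathbf w(\bar z-z')=(\xi(z),J\xi(z')),\qquad \mathbf w_{\rm maj}(\bar z,z')=(\xi(z),\xi(z')).\tag{2.2}$$

Let $\Gamma_\kappa=\{y:|\mathbf y|\le\kappa y^0\}$ for $0<\kappa\le1$, and let $\Gamma_0=\{0\}$. Put
$$K_{n,\kappa}=\{p\in\mathbb R^{n\nu}:\ p_j+\dots+p_n\in\Gamma_\kappa^*\text{ for all }j\}.$$
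Thus $K_{n,0}=\mathbb R^{n\nu}$, and $K_n:=K_{n,1}$ is the spectral cone. The dual cone $K_{n,\kappa}^*$ is given by $y_1,\,y_2-y_1,\dots,y_n-y_{n-1}\in\Gamma_\kappa$.

For $\mathbf k=(k_1,\dots,k_n)$ we have
$$:\!\phi^{k_1}\!:(f_1)\cdots:\!\phi^{k_n}\!:(f_n)\Psi_0=u_{\mathbf k}(\hat f_1\otimes\dots\otimes\hat f_n),$$
where $u_{\mathbf k}$ is tempered and supported in $K_n$. On $\mathcal T_n=\mathbb R^{n\nu}+i\operatorname{int}K_n^*$, Wick's theorem gives $\Psi_{\mathbf k}(z)=u_{\mathbf k}(e_z)$ by
$$\sum_{\mathbf k}\frac{\lambda^{\mathbf k}}{\mathbf k!}\Psi_{\mathbf k}(z)=\exp\Big(\sum_{j<l}\lambda_j\lambda_l\mathbf w(z_j-z_l)\Big)\bigoplus_{m\ge0}\frac1{\sqrt{m!}}\Big(\sum_j\lambda_j\xi(z_j)\Big)^{\otimes m}.\tag{2.3}$$

### Weights and test functions

Let $\alpha,\beta:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and unbounded, with $\alpha(0)=\beta(0)=0$. Assume that $\alpha$ is convex and that, for some $H>1$,
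$$2\beta(s)\le\beta(Hs),\qquad\int_1^\infty\beta(s)s^{-2}ds<\infty.$$
Except in Corollary 4, we also assume that $\beta(s)/s$ is nonincreasing. Up to equivalence, this is the concavity hypothesis of [1, Theorem 8]. Then $\beta$ is subadditive, is $o(s)$, and grows at least like a positive power. The growth of $\alpha$ is unrestricted.

Put
$$\alpha_*(r)=\sup_{s\ge0}(rs-\alpha(s)),\quad \beta^\circ(t)=\sup_{s\ge0}(\beta(s)-st),\quad \Omega_\epsilon(r,t)=\alpha_*(\epsilon r)+\beta^\circ(t/\epsilon).$$
The function $\alpha_*$ is finite near $0$ but may take the value $+\infty$. Splitting the suprema at $s$ gives
$$\alpha_*(b/s)\le b\quad\text{for }0\le b\le\alpha(s),\qquad \beta^\circ(\beta(s)/s)\le\beta(s).\tag{2.4}$$
Also $2\alpha_*(r)\le\alpha_*(2r)$ and $2\beta^\circ(t)\le\beta^\circ(2t/H)$. Hence for all $\epsilon>0$ and $M\ge1$ there are $\epsilon'>0$ and $C$ with
$$M\,\Omega_{\epsilon'}\big(M(1+r),t/M\big)\le\Omega_\epsilon(r,t)+C.\tag{2.5}$$
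The same holds for each of the two terms of $\Omega$ separately.

For a cone $K\subset\mathbb R^m$, let $\delta_K(\zeta)$ be the distance from $\zeta\in\mathbb C^m$ to $K$. Let $\mathcal E[K]$ be the inductive limit, as $A\to\infty$, of the Banach spaces of entire functions with norms
$$\|g\|_{K,A}=\sup_\zeta|g(\zeta)|\exp\{-\alpha(A\delta_K(\zeta))+\beta(|\zeta|/A)\}.$$
For an open cone $U$, this is the space $\mathcal E^\alpha_\beta(U)$ of [1]. The test function space is $E=\{f:\hat f\in\mathcal E[\mathbb R^\nu]\}$, which is the space $S_a^b$ of [1]. For $\alpha(s)=s$ we denote it by $\mathcal D$. The elements of $\mathcal D$ have compact support, and $\mathcal D\subset E$ for every $\alpha$.

If $y\in K^*$, then $|e_z(\zeta)|\le e^{|z|\delta_K(\zeta)}$. By Young's inequality,
$$\|e_zg\|_{K,A+1/\epsilon}\le e^{\alpha_*(\epsilon|z|)}\|g\|_{K,A}.\tag{2.6}$$

### The conditions

Let $(d_k)$ be any complex sequence. A *subordinate series* has coefficients $\theta_kd_k$ with $\theta\in\ell^\infty$. For $\theta=(\theta^1,\dots,\theta^n)\in(\ell^\infty)^n$, write $\theta_{\mathbf k}=\prod_j\theta^j_{k_j}$ and $d_{\mathbf k}=\prod_j d_{k_j}$. Convergence has the meaning of [2, Lemma 1]:

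**(C)** For all $n$, all $\theta$ and all $f_1,\dots,f_n\in E$, the following limit exists in norm:
$$\lim_{N\to\infty}\sum_{k_1,\dots,k_n\le N}\theta_{\mathbf k}d_{\mathbf k}\,u_{\mathbf k}(\hat f_1\otimes\dots\otimes\hat f_n).\tag{2.7}$$

We say that (2.7) *extends to* $\mathcal E[K]$ if it equals $u^\theta(\hat f_1\otimes\dots\otimes\hat f_n)$ for a continuous linear map $u^\theta:\mathcal E[K]\to\mathcal H$.

**(GS)** (C) holds, and (2.7) extends to $\mathcal E[U]$ for all $n,\theta$ and every open cone $U\supset K_n\setminus\{0\}$.

**(S$_\kappa$)** (C) holds, and (2.7) extends to $\mathcal E[K_{n,\kappa}]$ for all $n,\theta$.

Condition (GS) is the generalized spectral condition of [1]. In the variables $p_j+\dots+p_n$ the cone $K_{n,\kappa}$ is a product, so "(S$_\kappa$) for all $\kappa<1$" is the vector form of the strong condition of [4]. Condition (S$_1$) is the exact-cone spectral condition, and it implies all the others.

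Finally put
$$c_k=\sqrt{k!}\,|d_k|,\qquad F(\rho)=\sum_kc_k\rho^k .$$

**(B$_\kappa$)** For all $L,\epsilon>0$ there is $C$ such that
$$F\big(L\|\xi(z+it\tau)\|\big)\le Ce^{\Omega_\epsilon(|z|,t)}\qquad(y\in\Gamma_\kappa,\ 0<t\le1).$$

Since $F(\rho)\le2\sup_kc_k(2\rho)^k$, it is enough to bound the terms of this series uniformly in $k$.

### Results

**Theorem 1.** *For every free field as above and every sequence $(d_k)$:*

(a) (C) $\Leftrightarrow$ (S$_0$) $\Leftrightarrow$ (B$_0$).

(b) (GS) $\Leftrightarrow$ (S$_\kappa$) *for all* $\kappa<1$ $\Leftrightarrow$ (B$_\kappa$) *for all* $\kappa<1$.

(c) (S$_1$) $\Leftrightarrow$ (B$_1$).

The other pseudo-Wightman properties (a dense invariant domain, covariance and locality) follow from (S$_0$) by [2, Lemma 1] and [1, §2]. Those arguments need only convergence and $d_1\ne0$. The latter is harmless, since by (2.1) changing $d_1$ does not affect (B$_\kappa$).

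**Theorem 2.** (a) *If $E=\mathcal D$, then* (C) *implies* (GS).

(b) *Let $W(r,t)=1+\sup_{|x|\le r}\|\xi(x+it\tau)\|$. Suppose that $W(2r,t)\le DW(r,t)$ for a constant $D$ and all $r\ge1$, $0<t\le1$. Then* (C) *implies* (S$_1$), *for all $\alpha,\beta$.*

For example, let $W(r,t)\asymp r^a+t^{-b}$ with $a,b>0$. Let $E$ be the classical space $S^{\sigma_2}_{\sigma_1}$ with $0<\sigma_1<1<\sigma_2$, and put $\gamma=\max(a\sigma_1,\,b(\sigma_2-1))$. Condition (B$_0$) says that $\log^+F(\rho)=o(\rho^{1/\gamma})$. So (C), (GS) and (S$_1$) are each equivalent to $|d_k|^{1/k}=o(k^{-1/2-\gamma})$.

**Theorem 3.** *Let $\nu=4$, $\alpha(s)=s^2$ and $\beta(s)=s/\log^2(e^2+s)$. There are a free field and coefficients $d_k\ge0$ such that* (C) *holds, but $f\mapsto\varphi(f)\Psi_0$ is not carried by $V$ in momentum space.*

**Corollary 4.** *Do not assume that $\beta(s)/s$ is monotone. Assume (1.1), and let $d_k\in\mathbb C$ satisfy $c_k^{1/k}\to0$. Put $\Phi(\rho)=1+\sum_{k\ge1}k!\,|d_k|^2\rho^k$. Suppose that for all $L,\epsilon>0$*
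$$\Phi(Lw_{IR}(r))\le Ce^{\alpha_*(\epsilon r)},\qquad\inf_{t>0}e^{st}\Phi(Lw_{UV}(t))\le Ce^{\beta(\epsilon s)}.\tag{2.8}$$
*Then* (GS) *holds, and so does* (S$_\kappa$) *for all $\kappa<1$. If $1+w_{IR}$ is doubling, then* (S$_1$) *holds, and (1.1) is needed only for $y'=-y=t\tau$ with $0<t\le1$.*

The hypotheses (1.2) and (1.3) imply (2.8), because $d_k^2\le CM^{2k}d_{2k}$, $a\le e^{\alpha_*}$ and $b\le e^\beta$. So Corollary 4 contains [1, Theorem 10].

## 3. Two lemmas

### An explicit inverse Laplace transform

We use the Berndtsson–Andersson formula [5]. Using it to write entire functions as superpositions of exponentials is an idea of Berndtsson; see [6].

Let $Q:\mathbb C^m\to\mathbb C^m$ be smooth, let $g$ be entire, and let $R\ge|p|+1$. Put $I(\zeta)=g(\zeta)e^{Q(\zeta)\cdot(p-\zeta)}$. The formula states that
$$g(p)=\pi^{-m}\int_{|\zeta|<R}I\det\Big(\frac{\partial Q}{\partial\bar\zeta}\Big)d\lambda+\int_{|\zeta|=R}I\sum_{j<m}\gamma_j\,b\wedge(\bar\partial b)^{m-1-j}\wedge(\bar\partial q)^j .$$
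Here $d\lambda$ is Lebesgue measure, $b=\partial\log|\zeta-p|^2$, $q=\sum Q_jd\zeta_j$, and the $\gamma_j$ are dimensional constants.

If $Q$ is only locally Lipschitz and $|I|(1+|\nabla Q|)^m$ is integrable, it follows that
$$g(p)=\pi^{-m}\int_{\mathbb C^m}g(\zeta)e^{Q(\zeta)\cdot(p-\zeta)}\det(\partial Q/\partial\bar\zeta)\,d\lambda(\zeta).\tag{3.1}$$
To see this, apply the formula to mollifications of $Q$ and average over $R\in[R_0,R_0+1]$. Then remove the mollification by dominated convergence and let $R_0\to\infty$.

Let $u$ be tempered and supported in a cone $K_0\subset K$. For $g\in\mathcal E[K]$ define $u(g)=u(\psi_0g)$. Here $\psi_0$ is smooth with bounded derivatives, equals $1$ near $K_0$, and vanishes at distance $\ge1$ from $K_0$. By Cauchy's estimates, $\psi_0g$ is a Schwartz function.

**Lemma 5.** *Let $K_0\subset K$ be closed convex cones in $\mathbb R^m$, and let $\eta\in\operatorname{int}K_0^*$. For every $A$ there are $\epsilon,C>0$ such that*
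$$\|u(g)\|\le C\|g\|_{K,A}\sup_{y\in K^*,\ 0<t\le1}\|u(e_{z+it\eta})\|\,e^{-\Omega_\epsilon(|z|,t)}$$
*for all $g\in\mathcal E[K]$ and all Hilbert-space-valued tempered distributions $u$ supported in $K_0$.*

*Proof.* We may assume that $\alpha(A)\ge1$ and $\|g\|_{K,A}\le1$. For $r\ge1$ define $a(r)$ by
$$\frac1{a(r)}=\inf_{\sigma\ge1}\Big(\frac1{\alpha(8A\sigma)}+|r-\sigma|\Big).$$
The function $1/a$ is $1$-Lipschitz. Considering $\sigma\le r+1$ and $\sigma>r+1$ separately, we get
$$\alpha(8Ar)\le a(r)\le\alpha(16Ar),\qquad|a'|\le a^2\ \text{ a.e.}$$
Choose $\epsilon\le1/(128A)$ with $(1+|\eta|)\beta(\epsilon s)\le\frac12\beta(s/A)$ for all $s$. Choose $s_0\ge1$ with $\beta(\epsilon s_0)\le s_0$.

Let $\Pi\zeta$ be the point of $K$ nearest to $\zeta$. Put $r=\max(\delta_K(\zeta),1)$, $s=\max(|\zeta|,s_0)$ and $a=a(r)$, and define
$$z_0(\zeta)=-i\,a\,r^{-2}\,\overline{(\zeta-\Pi\zeta)},\qquad t(\zeta)=\beta(\epsilon s)/s,\qquad z(\zeta)=z_0(\zeta)+it(\zeta)\eta .$$
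Then $0<t\le1$ and $1/t\le C(1+|\zeta|)$. The map $z(\zeta)$ is locally Lipschitz, with $|\nabla z|\le Ca^2$.

The vector $\Pi\zeta-\operatorname{Re}\zeta$ lies in $K^*$ and is orthogonal to $\Pi\zeta$. Hence
$$\operatorname{Im}z_0\in K^*,\qquad\operatorname{Re}(iz_0\cdot\zeta)=a\,\delta_K(\zeta)^2/r^2\ge a-C,\qquad|z_0|\le a/r.$$
By (2.4), $\alpha_*(\epsilon|z_0|)\le a/8$ and $\beta^\circ(t/\epsilon)\le\beta(\epsilon s)$. Also $|g(\zeta)|\le e^{a/8-\beta(|\zeta|/A)}$ and $t|\eta\cdot\zeta|\le|\eta|\beta(\epsilon s)$. Together these give
$$\big|g(\zeta)e^{-iz(\zeta)\cdot\zeta}\big|\,e^{\Omega_\epsilon(|z_0|,t)}\le C\exp\{-\tfrac34a-\tfrac12\beta(|\zeta|/A)\}.\tag{3.2}$$

Since $|z_0|\le a/r$, for each $M$ we have $M|z(\zeta)|\le a/8+C_M$. So (3.1) applies with $Q=iz(\zeta)$ and every $p\in\mathbb R^m$.

Since $\eta\in\operatorname{int}K_0^*$, each Schwartz seminorm of $\psi_0e_{z(\zeta)}$ is at most $C(1+|z(\zeta)|)^Nt^{-N}e^{|z(\zeta)|}$ for some $N$. By (3.2), the integral (3.1) multiplied by $\psi_0$ therefore converges absolutely in the Schwartz space. Applying $u$, we obtain
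$$u(g)=\pi^{-m}\int g(\zeta)e^{-iz(\zeta)\cdot\zeta}\,u(e_{z(\zeta)})\det(i\,\partial z/\partial\bar\zeta)\,d\lambda(\zeta).$$
The lemma follows from (3.2) and $|\nabla z|\le Ca^2$. ∎

### Recovering a holomorphic function from its averages

Write $(f\star v)(z)=\int f(x')v(z+x')\,dx'$. The next lemma is a quantitative form of Komatsu's parametrix method [8].

**Lemma 6.** *For every $\epsilon>0$ there are a finite set $\mathcal F\subset\mathcal D$ and a constant $C$ such that*
$$|v(z)|\le Ce^{\beta^\circ(t/\epsilon)}\max_{f\in\mathcal F}\sup_{|z'-z|\le t}|(f\star v)(z')|$$
*whenever $v$ is holomorphic in $\mathcal T$ and the ball $|z'-z|\le t$ lies in $\mathcal T$.*

*Proof.* We start in one variable. Let $\mathcal D_\beta$ consist of all $\psi\in C_c^\infty(\mathbb R)$ with $\hat\psi(p)=O(e^{-\lambda\beta(|p|)})$ for every $\lambda$. We use two facts from the Beurling–Björck theory [7, §§1.3–1.4].

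- $\mathcal D_\beta$ contains functions of integral $1$ supported in any given interval.
- For $\psi\in\mathcal D_\beta$ and every $\lambda$, we have $|\hat\psi(p+iq)|\le C_\lambda e^{|q|/2-\lambda\beta(|p|)}\max_{x\in\operatorname{supp}\psi}e^{-qx}$. In particular $\mathcal D_\beta\subset\mathcal D$.

Fix $0<\epsilon'\le1$. Let $\mu_1<\mu_2<\cdots$ be the jumps of $n(s)=\lfloor\beta(\epsilon's)\rfloor$, and put $P(\zeta)=\prod_j(1+\zeta^2/\mu_j^2)$. For $|\zeta|=r$,
$$\log|P(\zeta)|\le2\int_0^r\frac{n(s)}s\,ds+2r^2\int_r^\infty\frac{n(s)}{s^3}\,ds\le C_0\beta(\epsilon'r),\qquad C_0=4\log H+2.$$
In the sectors $|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta|$ we have $|P(\zeta)|\ge2^{n(|\zeta|)/2}$.

Let $\Theta$ be the even function with $\hat\Theta=1/P$. Let $\mathcal C$ be the contour $\zeta=\sigma-i\max(|\sigma|,\mu_1/2)$, $\sigma\in\mathbb R$. By Jordan's lemma,
$$\Theta(x)=\frac1{2\pi}\int_{\mathcal C}\frac{e^{-i\zeta x}}{P(\zeta)}\,d\zeta\qquad(x>0).$$
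Take $\psi\in\mathcal D_\beta$ of integral $1$ supported in $[1,2]$. Put $\omega(x)=\int_{|x|}^\infty\psi$ and $f_1=\omega\Theta$. Then $\omega\in\mathcal D_\beta$ and $2\pi\hat f_1=\hat\omega*(1/P)$. Subadditivity of $\beta$ gives $f_1\in\mathcal D$.

For real $p$, integration by parts gives
$$\int_0^\infty(1-\omega)\Theta\,e^{ipx}dx=\frac i{2\pi}\int_{\mathcal C}\frac{\hat\psi(p-\zeta)}{(p-\zeta)P(\zeta)}\,d\zeta .$$
For every $\lambda$, the right side is bounded by
$$C_\lambda\int e^{-|\sigma|/2-\lambda\beta(|p-\sigma|)}d\sigma\le C'_\lambda e^{-\lambda\beta(|p|)}.$$
The negative half-line is symmetric. Hence $1-P\hat f_1=P\cdot(\hat\Theta-\hat f_1)$ is $O(e^{-\lambda\beta(|p|)})$ on $\mathbb R$ for every $\lambda$. It is entire of exponential type, so by the Paley–Wiener theorem it equals $\hat f_2$ for some $f_2\in\mathcal D_\beta$.

In $\nu$ variables, expand the identity $\prod_j\big(P(\zeta_j)\hat f_1(\zeta_j)+\hat f_2(\zeta_j)\big)=1$. For exponentials $v$ it says that
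$$v=\sum_{\iota\in\{1,2\}^\nu}\ \prod_{j:\,\iota_j=1}P(-i\partial_j)\,\big((f_{\iota_1}\otimes\dots\otimes f_{\iota_\nu})\star v\big).\tag{3.3}$$
For $r>0$ we have $\log|P(\zeta)|\le B+r|\zeta|/(2e)$, where $B=C_0\beta^\circ(r/(2eC_0\epsilon'))$. So the $j$th Taylor coefficient of $P$ has modulus at most $e^B(r/2j)^j$. By Cauchy's estimates, a holomorphic function $G$ of one variable satisfies
$$|P(-i\partial)G(z)|\le2e^B\sup_{|z'-z|\le r}|G(z')|.$$
Both sides of (3.3) are therefore continuous under locally uniform convergence in $\mathcal T$. Exponentials span a dense subspace because $\mathcal T$ is convex, so (3.3) holds for all holomorphic $v$. Take $r=t/\sqrt\nu$ and choose $\epsilon'$ by (2.5). ∎

## 4. Proof of Theorem 1: sufficiency

We first bound the Wick monomials. Suppose that $\|\xi(z_j)\|\le\rho$ and $|\mathbf w(z_j-z_l)|\le\rho^2$ for all $j$ and all $l>j$. Then the right side of (2.3) has norm at most $\exp(n\rho^2\sum|\lambda_j|^2)$. Cauchy's estimate on $|\lambda_j|^2=k_j/(2n\rho^2)$, together with $k!\le k^k$, gives
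$$|d_{\mathbf k}|\,\|\Psi_{\mathbf k}(z)\|\le\prod_jc_{k_j}\big(\sqrt{2en}\,\rho\big)^{k_j}.\tag{4.1}$$
This bound, an elementary analogue of Nelson's hypercontractive estimate, replaces the regularity condition in (1.2).

Assume (B$_\kappa$). Put $\eta=(\tau,2\tau,\dots,n\tau)/n$, and let $y\in K_{n,\kappa}^*$ and $0<t\le1$. At the point $z'=z+it\eta$, formula (2.2) gives
$$|\mathbf w(z_j'-z_l')|\le\big\|\xi\big(x_j+\tfrac i2(y_l'-y_j')\big)\big\|\,\big\|\xi\big(x_l+\tfrac i2(y_l'-y_j')\big)\big\|\qquad(j<l).$$
So (4.1) holds at $z'$ with $\rho=\|\xi(z''+it''\tau)\|$, for some $z''$ and $t''$ with $y''\in\Gamma_\kappa$, $|z''|\le2|z|$ and $t/2n\le t''\le1$. By (B$_\kappa$) and (2.5), for every $\epsilon>0$,
$$2^{|\mathbf k|}|d_{\mathbf k}|\,\|\Psi_{\mathbf k}(z+it\eta)\|\le F\big(2\sqrt{2en}\,\rho\big)^n\le C_\epsilon e^{\Omega_\epsilon(|z|,t)}.$$
Lemma 5, with $K_0=K_n$ and $K=K_{n,\kappa}$, now yields
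$$|d_{\mathbf k}|\,\|u_{\mathbf k}(g)\|\le C_{n,A}\,2^{-|\mathbf k|}\,\|g\|_{K_{n,\kappa},A}\qquad\text{for every }A.\tag{4.2}$$
Thus $\sum\theta_{\mathbf k}d_{\mathbf k}u_{\mathbf k}$ converges absolutely on $\mathcal E[K_{n,\kappa}]$ to a continuous map. This proves (B$_\kappa$) $\Rightarrow$ (S$_\kappa$) for $0\le\kappa\le1$.

As $\kappa\uparrow1$, the cones $K_{n,\kappa}$ decrease to $K_n$. By compactness of the sphere, every open cone $U\supset K_n\setminus\{0\}$ contains $K_{n,\kappa}\setminus\{0\}$ for some $\kappa<1$. Then $\mathcal E[U]$ embeds continuously in $\mathcal E[K_{n,\kappa}]$. So (S$_\kappa$) for all $\kappa<1$ implies (GS).

## 5. Proof of Theorem 1: necessity

Assume (C). For $k\ge0$, a unit vector $\chi\in\mathfrak h$ and $f\in\mathcal D$, put
$$G=f\star(\chi,\xi(\cdot))^k .$$
No constant in this section depends on $k$ or $\chi$. We ignore indices with $d_k=0$.

The component of (2.3) with the most particles gives
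$$\big(\chi^{\otimes nk},\,u_{(k,\dots,k)}(e_z\hat f^{\otimes n})\big)=\sqrt{(nk)!}\ \prod_{j=1}^nG(z_j)\qquad(z\in\mathcal T_n).\tag{5.1}$$
The left side is continuous on $\overline{\mathcal T_n}$. So $G$ extends continuously to $\overline{\mathcal T}$, and (5.1) holds on $\overline{\mathcal T_n}$. From $(nk)!\ge(nk/e)^{nk}$ we get
$$|d_k|\,((nk)!)^{1/2n}\ge c_k(n/e)^{k/2}.\tag{5.2}$$
Taking $n$ large in (5.2) will produce the arbitrary factor $L$ in (B$_\kappa$).

**Step 1. Reduction to bounds for $G$.** Let $0<\kappa\le1$, $0\le Y\le\infty$ and $L>0$. Suppose that for all $f\in\mathcal D$ and $\epsilon>0$
$$c_kL^k|G(z)|\le Ce^{\alpha_*(\epsilon|z|)}\qquad(y\in\Gamma_\kappa\cap\operatorname{int}V,\ |y|\le Y+2).\tag{5.3}$$
Apply Lemma 6 to $v=(\chi,\xi)^k$ on the ball of radius $\kappa t/4$ about $z+it\tau$. Take the supremum over $\chi$ and use (2.5). For every $\epsilon>0$ we get
$$c_kL^k\|\xi(z+it\tau)\|^k\le Ce^{\Omega_\epsilon(|z|,t)}\qquad(y\in\Gamma_\kappa,\ |y|\le Y,\ 0<t\le1).\tag{5.4}$$

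**Step 2. Real points.** Fix $n$ and $A$. The partial sums in (2.7) are bounded multilinear maps of $\theta^j\in\ell^\infty$ and of $\hat f_j$ in the Banach space with norm $\|\cdot\|_{\mathbb R^\nu,A}$. They converge pointwise, so they are uniformly bounded.

Take each $\theta^j$ to be the $k$th unit sequence, and take $\hat f_j=e_x\hat f$. By (2.6), (5.1) and (5.2), for all $f\in\mathcal D$ and $L,\epsilon>0$,
$$c_kL^k|G(x)|\le Ce^{\alpha_*(\epsilon|x|)}\qquad(x\in\mathbb R^\nu).\tag{5.5}$$

**Step 3. Bounded imaginary parts.** Fix $0<\kappa<1$, $Y<\infty$ and $f\in\mathcal D$ with $\|f\|_1\le1$. Let $y\in\Gamma_\kappa$ with $0<|y|\le Y+2$, and put $R=|x|+4(Y+2)$. Consider the subharmonic function $\log|G(x+\lambda y/|y|)|$ on the upper half of the disc $|\lambda|<R$.

Seen from $\lambda=i|y|$, the arc has harmonic measure $\frac4\pi\arctan(|y|/R)<\frac12$. The density of this measure with respect to the angle is at most $C|y|/R$. By (2.1), $|G|\le(CR/\sin\vartheta)^{Nk}$ at $\lambda=Re^{i\vartheta}$. So the arc contributes at most
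$$Ck\,\frac{Y+2}R\log(CR)\le k\log M$$
to the harmonic majorant. The constant $M$ depends on $f,\kappa,Y$, but not on $z$, $L$ or $\epsilon$. On the diameter we use (5.5). With $a_k=c_kL^k$, this gives
$$|G(z)|\le C_{L,\epsilon}\,M^ke^{\alpha_*(2\epsilon R)}\max\big(a_k^{-1},a_k^{-1/2}\big).\tag{5.6}$$

Choose $z_0\in\mathbb R^\nu+i\tau$ with $\xi(z_0)\ne0$. Use (5.6) with $\kappa=\frac12$, $Y=0$ and small $\epsilon$, and apply Lemma 6 on the ball of radius $\frac18$ about $z_0$. We obtain $\min(a_k,a_k^{1/2})\le C_LM_1^k$, where $M_1$ is independent of $L$. Hence $c_k^{1/k}\to0$.

It follows that $(a_k)$ is bounded for each $L$, so the maximum in (5.6) is at most $C_La_k^{-1}$. Replacing $L$ by $ML$ and using (2.5), we get (5.3). Therefore (5.4) holds for all $L$, all $0<\kappa<1$ and all $Y<\infty$.

The case $Y=0$ is (B$_0$), which completes the proof of part (a).

For the weight $\alpha(s)=s$, the function $\alpha_*$ is $0$ on $[0,1]$ and $+\infty$ elsewhere. For that weight, (B$_\kappa$) involves only bounded sets of $z$. So we have also proved:
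$$\text{(C) for }(\alpha,\beta)\ \Longrightarrow\ \text{(B}_\kappa\text{) for the weights }(s,\beta)\text{ and all }\kappa<1.\tag{5.7}$$
Together with §4, this proves Theorem 2(a).

**Step 4. Using the extension.** Fix $n$ and a closed convex cone $K\supset K_n$. Suppose that for every $\theta$, (2.7) extends to a map $u^\theta$ on $\mathcal E[K]$. Put $g=\hat f^{\otimes n}$ with $f\in\mathcal D$. We claim that
$$\sum_{\mathbf k}\theta_{\mathbf k}d_{\mathbf k}u_{\mathbf k}(e_zg)=u^\theta(e_zg)\qquad(z\in\mathcal T_n,\ y\in K^*).\tag{5.8}$$

Such a $y$ lies in $K^*_{n,\kappa'}$ for some $\kappa'<1$. By (5.7) and (4.2), the series defines a continuous map on the space $\mathcal E[K_{n,\kappa'}]$ formed with the weights $(s,\beta)$. Replace $z$ by $x+\lambda y$ with $\operatorname{Im}\lambda\ge0$. By (2.6), the function $e_{x+\lambda y}\,g$ and its first two $\lambda$-derivatives are locally bounded in a Banach step of that space, and also in a Banach step of $\mathcal E[K]$.

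So both sides of (5.8) are continuous for $\operatorname{Im}\lambda\ge0$ and holomorphic for $\operatorname{Im}\lambda>0$. For real $\lambda$, both equal (2.7) evaluated on translates of $f$. They therefore agree at $\lambda=i$, which proves (5.8).

By (5.8) and (2.6), the series has norm at most $C_{\theta,\epsilon}e^{\alpha_*(\epsilon|z|)}$. For each $z$ it is a bounded multilinear function of $\theta$. By uniform boundedness, the constant is uniform for $\|\theta^j\|_\infty\le1$. Taking unit sequences and using (5.1), we get
$$|d_k|^n\sqrt{(nk)!}\,\prod_j|G(z_j)|\le Ce^{\alpha_*(\epsilon|z|)}\qquad(z\in\mathcal T_n,\ y\in K^*).\tag{5.9}$$

**Step 5. From $n$ points to one.** In (5.9) the points must have different imaginary parts. Given $z\in\mathcal T$ and $0\le\vartheta\le\pi/n$, put
$$\vartheta_j=\vartheta+(j-1)\pi/n,\qquad z_j^\pm=z+\tfrac12(\pm\sin\vartheta_j-i\cos\vartheta_j)\,y .$$
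As $\vartheta$, $j$ and the sign vary, these points cover a circle about $z$ once. The sub-mean-value inequality for $\log|G|$ gives
$$|G(z)|^n\le\sup_{\vartheta,\pm}\prod_j|G(z_j^\pm)|.\tag{5.10}$$
We have $\operatorname{Im}z_j^\pm=(1-\frac12\cos\vartheta_j)y$, and these positive factors increase strictly with $j$. Hence $(z_1^\pm,\dots,z_n^\pm)\in\mathcal T_n$. Also $|z_j^\pm|\le2|z|$.

If (S$_1$) holds, take $K=K_n$ and $\kappa=1$.

If (GS) holds, fix $0<\kappa<1$. For $y\in\Gamma_\kappa$ with $|y|=1$, the vectors $(\operatorname{Im}z_j^\pm)_j$ form a compact subset of $\operatorname{int}K_n^*$. Let $K$ be the dual cone of this set. Its interior $U$ contains $K_n\setminus\{0\}$, and $\mathcal E[U]=\mathcal E[K]$.

In both cases (5.9) applies to the points $z_j^\pm$. With (5.10) it gives, for every $\epsilon>0$,
$$|d_k|\,((nk)!)^{1/2n}|G(z)|\le Ce^{\alpha_*(\epsilon|z|)}\qquad(y\in\Gamma_\kappa\cap\operatorname{int}V).$$
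By (5.2), the bound (5.3) holds with $Y=\infty$ and every $L$. Step 1 gives (B$_\kappa$). This proves parts (b) and (c). ∎

**Remark 7.** Suppose only that (C) holds and that $f\mapsto\varphi(f)\Psi_0$ is carried by $V$. The same then holds for every subordinate series, because multiplying the $k$-particle space by $\theta_k$ is a bounded operator on $\mathcal H$. Steps 4 and 5 with $n=1$ give (5.4) with $L=1$, $Y=\infty$ and any $0<\kappa<1$.

## 6. Proofs of Theorem 2(b) and Corollary 4

Suppose that $\|\xi(x+it\tau)\|\le W(1+|x|,t)$, where $W>0$ is nondecreasing in $r$ and $W(2r,t)\le DW(r,t)$ for $r\ge1$. Let $y\in V$. The function $\lambda\mapsto\log\|\xi(x+\lambda y+it\tau)\|$ is subharmonic near the closed upper half-plane. By (2.1) it is at most $C_{z,t}+N\log|\lambda+i|$ there, so it is dominated by its Poisson integral. Hence
$$\log\|\xi(z+it\tau)\|\le\int_{\mathbb R}\frac{\log W\big((1+|z|)(1+|s|),t\big)}{\pi(1+s^2)}\,ds .$$
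The doubling condition now gives
$$\|\xi(z+it\tau)\|\le D'\,W(1+|z|,t)\qquad(y\in V,\ 0<t\le1),\tag{6.1}$$
where $D'$ depends only on $D$.

**Proof of Theorem 2(b).** By Theorem 1, (C) gives (B$_0$), and in particular $F$ is finite. By (6.1),
$$F(L\|\xi(z+it\tau)\|)\le F(2LD')+\sup_{|x'|\le1+|z|}F\big(2LD'\|\xi(x'+it\tau)\|\big).$$
So (B$_0$) and (2.5) imply (B$_1$), and hence (S$_1$). ∎

**Proof of Corollary 4.** After changing $\beta$ on a bounded interval and doubling $H$, we may assume that $\beta$ is linear with positive slope near $0$. This changes neither the spaces nor (2.8). Put
$$\tilde\beta(s)=\inf_{\sigma>0}\beta(\sigma)\max(1,s/\sigma)\le\beta(s).$$
This function is nondecreasing and positive for $s>0$. Moreover $\tilde\beta(s)/s$ is nonincreasing and $2\tilde\beta(s)\le\tilde\beta(Hs)$. So $\tilde\beta$ satisfies the assumptions of §2. The spaces formed with $\beta$ embed continuously in those formed with $\tilde\beta$, so it suffices to prove (B$_\kappa$) for $\tilde\beta$.

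Fix $L$, and put $\gamma(t)=\log\Phi(Lw_{UV}(t))\ge0$ and $\omega(s)=\inf_t(st+\gamma(t))$. The function $\omega$ is concave, nonnegative and nondecreasing. By (2.8), for all $\sigma>0$,
$$\omega(s/\epsilon)\le(C_\epsilon+\beta(\sigma))\max(1,s/\sigma).$$
Since $\beta(\sigma)/\sigma\to0$, the point $\sigma$ that realizes $\tilde\beta(s)$ tends to infinity with $s$. Thus $\omega(s/\epsilon)\le2\tilde\beta(s)$ for large $s$. As $\epsilon$ is arbitrary, $2\omega(s)\le C_\epsilon+\tilde\beta(\epsilon s)$ for every $\epsilon$.

Because $\gamma$ is nonincreasing, $\omega(s)\ge\min(st,\gamma(t))$. Taking $s=\gamma(t)/t$ gives
$$\gamma(t)\le2\omega(s)-st\le C_\epsilon+\tilde\beta^\circ(t/\epsilon).$$

For $y\in\Gamma_\kappa$ with $\kappa<1$, (1.1) gives
$$\|\xi(z+it\tau)\|^2\le C\big(1+w_{IR}(2+2|z|)+w_{UV}(2t)\big).\tag{6.2}$$
Also $F(\sqrt\rho)\le C\Phi(4\rho)$. Combining these with the bound on $\gamma$ and the first inequality in (2.8) proves (B$_\kappa$).

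If $1+w_{IR}$ is doubling, apply (6.1) with $W(r,t)^2=C(1+w_{IR}(2r)+w_{UV}(2t))$. This extends (6.2) from $y=0$ to all $y\in V$, and (B$_1$) follows. ∎

## 7. Proof of Theorem 3

We start from the field whose two-point function is the difference of those of masses $0$ and $1$. We change only its majorant. The change is an unbounded direct sum of hyperbolic rotations, a classical source of inequivalent majorants (cf. [10]).

Let $\mu_0,\mu_1$ be the invariant measures on the two mass shells. Put
$$\mathfrak h=L^2(\mu_0)\oplus L^2(\mu_1),\qquad J=1\oplus(-1),\qquad\xi_0(f)=(\hat f,\hat f).$$
Then $\|\xi_0(x+it\tau)\|\le C/t$.

**Auxiliary functions.** Let
$$S(\lambda)=7e^{i\lambda}-10e^{2i\lambda}+4e^{3i\lambda}=\exp\big(-i\lambda-\lambda^2+O(\lambda^3)\big).$$
This function has positive frequencies but imitates a negative frequency near $0$. There is $0<\delta<1$ such that
$$|S(a+ib)|\le e^{2b},\qquad|S(ib)|\ge e^{b/2}\qquad(|a|\le2\delta,\ 0\le b\le\delta).$$

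For integers $j\ge1/\delta$, choose positive integers $n_j$ and put
$$R_j=21^{n_j},\qquad\rho_j=e^{n_j/(8j)},\qquad k_j=\lceil R_j^2/(jn_j)\rceil .$$
Let $n_j$ increase so fast that $\rho_j\ge2^j$, $\rho_{j+1}\ge(j+1)R_j$, the $k_j$ increase strictly, and the intervals $[n_j/R_j,\,3n_j/R_j]$ are disjoint.

With $\ell=(1,1,0,0)$, put $H_j(z)=2^{-j}S(\ell\cdot z/R_j)^{n_j}$. This is the Laplace transform of finitely many point masses on the null segment $[n_j/R_j,3n_j/R_j]\,\ell$, of total variation at most $2^{-j}R_j$.

Spread each mass over a small piece of the light cone. This gives functions $a_j\in L^2(\mu_0)$ with disjoint compact supports that avoid $0$ and tend to $0$. The functions $h_j(z)=(a_j,e_z)$ can be made to satisfy
$$|h_j|\le2^{-j}R_j\ \text{ on }\overline{\mathcal T},\qquad|h_j-H_j|\le2^{-j}\ \text{ for }|z|\le2R_j .$$
Let $R(x)$ be the largest $R_j$ with $\delta R_j<|x|$, or $0$ if there is none. For $|x|\le\delta R_j$ and $0\le t\le1$ we have $|H_j(x+it\tau)|\le2^{-j}e^{2n_j/R_j}$. Therefore
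$$\sum_j|h_j(x+it\tau)|\le C(1+R(x))\le C'(1+|x|)\qquad(0\le t\le1).\tag{7.1}$$

**The majorant.** Choose $b_j\in L^2(\mu_1)$ with disjoint compact supports tending to infinity, such that $\|b_j\|_2=\|a_j\|_2$ and $\|b_j\|_1\le2^{-j}$. Write the vector $a_j\oplus b_j$ as $\lambda_jv_j$ with $\lambda_j>0$ and $\|v_j\|=1$. The vectors $v_j$ and $Jv_j$ together form an orthonormal system.

Let $\Lambda$ be the self-adjoint operator that multiplies $v_j$ by $1+\lambda_j$, divides $Jv_j$ by $1+\lambda_j$, and is the identity on the orthogonal complement. On its domain, $(\Lambda v,J\Lambda v')=(v,Jv')$ and
$$\sup_j\lambda_j|(v_j,v)|\le\|\Lambda v\|\le\|v\|+\sum_j\lambda_j|(v_j,v)|.$$
Moreover $|\lambda_j(v_j,\xi_0(z))-h_j(z)|\le2^{-j}$. By (7.1), $\xi=\Lambda\xi_0$ is a tempered distribution. Its spectrum lies in $V$, and it has the same two-point function as $\xi_0$.

The range of $\xi$ is dense. Indeed, $\Lambda$ maps the space of vectors compactly supported in $\mathbb R^4\setminus\{0\}$ onto itself, and it is bounded on the vectors supported in any fixed compact subset. Each such vector is a limit of vectors $\xi_0(f)$ supported in a slightly larger compact subset.

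So $\xi$ defines a free field in the sense of §2. With $z_j=i(R_j/j)\tau$, it satisfies
$$\|\xi(x+it\tau)\|\le C\big(1/t+R(x)\big)\quad(0<t\le1),\qquad\|\xi(z_j)\|\ge2^{-j}(\rho_j^4-2)\ge\rho_j^2.\tag{7.2}$$

**The series converges.** Define $d_k\ge0$ by $c_{k_j}=\rho_j^{-k_j}$, with $c_k=0$ for all other $k$. Then $F(\rho)=\sum_j(\rho/\rho_j)^{k_j}$. For $L\ge1$, as $l\to\infty$,
$$F(LR_l)\le l\,(LR_l)^{k_l}+\sum_{j>l}(L/j)^{k_j}=\exp\big(o(R_l^2)\big).$$
Hence $\log^+F(LR(x))=o(|x|^2)$.

Now let $\rho\ge2$. The terms of $F(\rho)$ with $\rho_j\ge2\rho$ sum to at most $2$. The other terms have $j=O(\log\rho)$ and $n_j=O(\log^2\rho)$. Thus $\log^+ F(\rho)\le\exp(C\log^2\rho)$.

On the other hand, choosing $s$ with $\log^2(e^2+s)=1/(2t)$ shows that $\beta^\circ(t)\ge t(e^{1/\sqrt{2t}}-e^2)$ for small $t$. Hence $F(L/t)\le Ce^{\beta^\circ(t/\epsilon)}$ for all $L,\epsilon>0$.

Since $\alpha_*(r)=r^2/4$, these bounds and (7.2) give (B$_0$). By Theorem 1, (C) holds.

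**The spectral condition fails.** By (7.2),
$$c_{k_j}\|\xi(z_j)\|^{k_j}\ge\rho_j^{k_j}\ge\exp\big(R_j^2/(8j^2)\big)=e^{|z_j|^2/8}.$$
Suppose that $f\mapsto\varphi(f)\Psi_0$ were carried by $V$. Remark 7, with $t=1$ and $z=z_j-i\tau$, would bound the left side by $C_\epsilon e^{\epsilon^2|z_j|^2/4}$ for every $\epsilon>0$. This is impossible, because $|z_j|\to\infty$. ∎
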